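\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{tri}{Theorem 1.2.1}
\newtheorem*{rep}{Lemma 1.2.2}
\newtheorem*{homog}{Theorem 1.3.1}
\newtheorem*{chap}{Theorem 1.3.2}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Actions on the rationals with a unique completion]{On actions of zero-dimensional Polish groups on the rationals with a unique equivariant completion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a zero-dimensional Polish group $G$ and a continuous transitive action of $G$ on the space $\Q$ of rational numbers whose only equivariant completion, and only equivariant compactification, is the Hilbert cube. This answers a question of van Mill, who had found such an action of a one-dimensional group. Our example has three further properties: (a) $G$ is non-archimedean, i.e., a closed subgroup of the infinite symmetric group, (b) the action is $k$-transitive for every $k$, and (c) every non-constant continuous equivariant map from $\Q$ to a \v{C}ech-complete $G$-space extends to an embedding of the cube. The cube may be replaced by any compact connected Hilbert cube manifold, or by any closed connected PL manifold of dimension at least two. On the other hand, a Polish group with such an action is not locally compact and has no compatible two-sided invariant metric. As an application, a single non-archimedean Polish group has, for every $n\in\{1,2,\ldots,\infty\}$, a transitive action on $\Q$ whose unique equivariant completion has dimension $n$.
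\end{abstract}

\maketitle

\section*{Introduction}

Every separable metrizable space has a compactification of the same dimension. If a topological group $G$ acts on the space, one wants the action to extend continuously as well, and this requirement may leave very few compactifications, or even completions, to choose from. The extreme case is that of the space $\Q$ of rational numbers with an action that extends to exactly one complete space, an infinite-dimensional one.

Van Mill \cite{vM} found such an action of a one-dimensional Polish group and raised the following question.

\medskip
\emph{Is there a zero-dimensional Polish group $G$ acting transitively on $\Q$ for which the Hilbert cube is the unique $G$-completion?}
\medskip

The aim of this paper is to answer it affirmatively, within the smaller class of \emph{non-archimedean} groups, in which the open subgroups form a neighborhood basis of the identity. Let $K$ be a compact connected Hilbert cube manifold, or a finite or countable product of closed connected PL manifolds of positive dimension. We prove that there is a non-archimedean Polish group $G$, acting continuously on $K$ with a dense orbit $D$ homeomorphic to $\Q$, such that the following hold.

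(1) Every continuous equivariant map from $D$ to a \v{C}ech-complete $G$-space extends continuously to $K$ (Theorem 5.2).

(2) $K$ is the only \v{C}ech-complete $G$-space containing $D$ as a dense invariant subspace. In particular, it is the unique $G$-completion and the unique $G$-compactification of $D$ (Theorems 6.1 and 6.3).

(3) If $K$ is a Hilbert cube manifold, or a closed PL manifold of dimension at least two, then the action on $D$ is $k$-transitive for every $k$, and the extension in (1) is constant or an embedding (Theorem 6.3).

The construction, given in Section 3, presents $K$ as an inverse limit of polyhedra. The group consists of the homeomorphisms that preserve $D$ and a countable family of closed sets pulled back from these polyhedra. A basic open subgroup is the stabilizer of finitely many points of $D$ and members of the family, and all of them are accounted for by one triangulation of one polyhedron. The subgroup therefore contains homeomorphisms that push any open star of this triangulation towards its vertex. This is what forces equivariant maps to extend.

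In Section 2 we show that locally compact groups, and groups with an invariant metric, cannot serve. In Section 7 we apply the main results to the dimension of equivariant completions.

We close the introduction with the earlier work on the problem. De Groot and McDowell \cite{GM} showed that countably many homeomorphisms of a separable metrizable space extend to a metrizable compactification. De Vries \cite{dV} proved that every Tychonoff $G$-space has a $G$-compactification when $G$ is locally compact. Megrelishvili asked, in \cite[Problem 995]{Me1}, whether actions of Polish groups on second countable spaces have $G$-completions of the same dimension.

Van Mill \cite{vM} answered this in the negative. He realized every sufficiently homogeneous metrizable compactum as the unique $G$-compactification of $\Q$ for a suitable Polish group $G$, and obtained the one-dimensional example mentioned above. The plan of starting from the compactum, and of letting a group of its homeomorphisms act on a countable dense subset, is his. The zero-dimensional case appears as item 4.19 in the index of open questions of the December 2026 draft of Megrelishvili's book \cite{Me2}. (Its preface mentions that a project of D.~R.~MacIver reports solutions of several questions from the book. We have not seen those solutions.)

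\section{Preliminaries}

\noindent\textbf{1.1.} All spaces are Tychonoff and all actions are jointly continuous. A \emph{$G$-map} is a continuous equivariant map. A \emph{$G$-extension} of a $G$-space $X$ is a $G$-space containing $X$ as a dense invariant subspace. It is a \emph{$G$-compactification} if it is compact, and a \emph{$G$-completion} if it is completely metrizable. Two $G$-extensions are identified if there is an equivariant homeomorphism between them which is the identity on $X$.

A space $Y$ is \emph{\v{C}ech-complete} if it is a $G_\delta$-subset of its Stone--\v{C}ech compactification $\beta Y$. Compact spaces and completely metrizable spaces are \v{C}ech-complete \cite{En}. By Sierpi\'nski's theorem, every non-empty countable metrizable space without isolated points is homeomorphic to $\Q$.

For a countable discrete set $\Omega$, the group $\Sym(\Omega)$ of its permutations is Polish in the topology of pointwise convergence. The pointwise stabilizers of finite sets are open subgroups and form a neighborhood basis of the identity $e$. Hence every closed subgroup of $\Sym(\Omega)$ is a non-archimedean Polish group. Such a group is zero-dimensional, since the cosets of its open subgroups form a basis of clopen sets.

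\medskip
\noindent\textbf{1.2.} A subset of $\R^m$ will be called \emph{definable} if it is semialgebraic and can be described by polynomials with real algebraic coefficients. A map is definable if its graph is. A point is \emph{algebraic} if all its coordinates are.

There are only countably many definable sets. By the Tarski--Seidenberg principle \cite[Ch.~5]{BCR}, a set described by a first-order formula in terms of definable sets is definable, and every non-empty definable set contains an algebraic point. It follows that the algebraic points of a definable set are dense in it, and that definable maps send algebraic points to algebraic points.

We use the semialgebraic triangulation theorem \cite[Th.~9.2.1]{BCR}, applied over the field of real algebraic numbers and transferred to $\R$.

\begin{tri}
Let $S$ be a compact definable set and $S_1,\ldots,S_r$ definable subsets of $S$. There are a finite simplicial complex $T$ with algebraic vertices and a definable homeomorphism $\theta:|T|\to S$ such that every $S_j$ is a union of images of open simplices of $T$.
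\end{tri}

\begin{rep}
Let $S$ be definable and let $A_j,B_j$, $1\le j\le r$, be definable subsets of $S$. If there is a semialgebraic homeomorphism $h$ of $S$ with $h(A_j)\subseteq B_j$ for all $j$, then there is a definable one with the same property.
\end{rep}

\begin{proof}
In a description of the graph of $h$ by polynomials, replace the coefficients by variables $t_1,\ldots,t_m$. Consider the set of those $t\in\R^m$ for which the description gives the graph of a homeomorphism of $S$ mapping each $A_j$ into $B_j$. This is a first-order condition, so the set is definable. It is non-empty, hence it contains an algebraic point.
\end{proof}

We regard every compact polyhedron as a subcomplex of a standard simplex, and thus as a definable set. Its PL homeomorphisms are semialgebraic, so the lemma applies to them.

\medskip
\noindent\textbf{1.3.} We need two classical results on manifolds. The first is the homogeneity of PL manifolds (see \cite{RS}).

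\begin{homog}
Let $M$ be a connected PL manifold without boundary, and suppose that $\dim M\ge2$, or that $M$ is a circle and $k\le2$. Then any $k$-tuple of distinct points of $M$ can be carried to any other by a compactly supported PL isotopy of $M$.
\end{homog}

A PL isotopy of the boundary of a compact PL manifold extends over a collar, and hence over the manifold.

The second result combines Chapman's triangulation theorem \cite{Ch} with West's theorem \cite{We} that simple homotopy equivalent compact polyhedra have homeomorphic products with the Hilbert cube. The latter allows one to replace a polyhedron by a regular neighborhood of it in a Euclidean space.

\begin{chap}
Every compact connected Hilbert cube manifold is homeomorphic to $N\times[0,1]^{\N}$ for some compact connected PL manifold $N$, possibly with boundary.
\end{chap}

For the Hilbert cube itself this theorem is not needed, since $N$ may be a point.

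\section{Groups that cannot serve}

Two large classes of Polish groups are excluded from the start.

\begin{proposition}
Let a Polish group $G$ act transitively on $\Q$. If $G$ is locally compact, or has a compatible two-sided invariant metric, then $\Q$ has a zero-dimensional metrizable $G$-compactification.
\end{proposition}

\begin{proof}
Call a clopen subset of $\Q$ \emph{stable} if its setwise stabilizer is open. Suppose that the stable sets form a basis. Each of them has countably many translates, so they include a countable invariant Boolean algebra which is a basis. Its Stone space is a zero-dimensional metrizable compactification of $\Q$. The induced action on it is continuous, because all members of the algebra have open stabilizers. It therefore suffices to show that the stable sets form a basis.

The stabilizer $G_x$ of a point is closed and has countable index, so it is open by Baire's theorem. If $G$ has an invariant metric, then $G_x$ contains a conjugation-invariant neighborhood of $e$. By transitivity this neighborhood acts trivially, and every clopen set is stable.

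Let $G$ be locally compact. Its identity component lies in every $G_x$, so after passing to the quotient we may assume that $G$ is totally disconnected. Let $O$ be a neighborhood of $x$. By van Dantzig's theorem and the continuity of the action, there are a compact open subgroup $U$ and a clopen neighborhood $O'$ of $x$ with $UO'\subseteq O$. The set $UO'$ is open and $U$-invariant, and it is closed because $U$ is compact. Hence it is stable.
\end{proof}

\section{The construction of the group}

We define the compactum, its countable subset and the group in four steps.

\medskip
\noindent\textbf{3.1.} Let $P$ be a compact connected polyhedron and $o\in P$ an algebraic point. The pair $(P,o)$ is \emph{admissible} if every point of $P$ can be moved arbitrarily close to $o$ by definable homeomorphisms of $P$ that fix $o$.

It is enough to check this with PL homeomorphisms. Indeed, suppose that such a homeomorphism fixes $o$ and maps $z$ into an open ball $B$ of rational radius about $o$. Then it maps a definable neighborhood of $z$ into $B$, and Lemma 1.2.2 applies.

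By Theorem 1.3.1, the following pairs are therefore admissible:

(a) a single point,

(b) a closed connected PL manifold of positive dimension, with any algebraic point,

(c) a square, with one of its corners.

\noindent In (c), an interior point is moved by a homeomorphism supported in the interior. A boundary point is moved by extending an isotopy of the boundary circle.

\medskip
\noindent\textbf{3.2.} Fix a compact connected polyhedron $P_1$ and admissible pairs $(P_i,o_i)$, $i\ge2$, such that at least one of $P_1,P_2,\ldots$ is not a point. Put
$$
K_n=P_1\times\cdots\times P_n,\qquad K=\varprojlim K_n=\prod_{i\ge1}P_i .
$$
Let $\pi_n:K\to K_n$ be the projection and $\rho$ a compatible metric on $K$. Let
$$
D=\{x\in K\mid \text{every } x_i \text{ is algebraic, and } x_i=o_i \text{ for all large } i\}.
$$
This is a countable dense subset of the non-degenerate continuum $K$. Hence it is homeomorphic to $\Q$.

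\medskip
\noindent\textbf{3.3.} A \emph{cylinder} is a set $\pi_n^{-1}(S)$, where $n\ge1$ and $S$ is a closed definable subset of $K_n$. The family $\C$ of all cylinders is countable. It contains finite coverings of $K$ of arbitrarily small mesh: take $n$ large and cover $K_n$ by small closed balls with rational centers and radii.

\medskip
\noindent\textbf{3.4.} Let $G$ be the group of all homeomorphisms $g$ of $K$ such that
$$
gD=D\qquad\text{and}\qquad \{gC\mid C\in\C\}=\C .
$$
It permutes the countable set $\Omega=D\sqcup\C$, faithfully because $D$ is dense. We give $G$ the topology induced from $\Sym(\Omega)$.

If $h$ is a definable homeomorphism of some $K_n$, then $h\times\mathrm{id}$ belongs to $G$. Indeed, for every $m\ge n$ it induces a definable homeomorphism of $K_m$, and such a map permutes the algebraic points and the closed definable subsets of $K_m$.

\medskip
The notation of this section is kept in Sections 4--6. The set $D$ always carries the topology induced by $K$.

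\section{The action and its contraction property}

\begin{proposition}
$G$ is a non-archimedean Polish group, and it acts continuously on $K$, hence also on $D$.
\end{proposition}

\begin{proof}
Given $\varepsilon>0$, choose a finite covering of $K$ by cylinders of diameter at most $\varepsilon$. The elements of $G$ that preserve each of these cylinders form an open subgroup $V_\varepsilon$, and
\begin{equation}\tag{$*$}
\rho(vx,x)\le\varepsilon\qquad\text{for all } v\in V_\varepsilon,\ x\in K.
\end{equation}
So the inclusion of $G$ in the homeomorphism group of $K$, with the topology of uniform convergence, is continuous. Hence the action is continuous.

It remains to show that $G$ is closed in $\Sym(\Omega)$. Let $g_j\in G$ and $g_j\to\sigma\in\Sym(\Omega)$. Then also $g_j^{-1}\to\sigma^{-1}$, so $\sigma$ permutes each of $D$ and $\C$. For $i,j$ large we have $g_ig_j^{-1}\in V_\varepsilon$, and $(*)$ gives $\rho(g_ix,g_jx)\le\varepsilon$ for every $x$. Thus $(g_j)$ converges uniformly to a continuous map $g$. In the same way $(g_j^{-1})$ converges uniformly, and its limit is inverse to $g$. So $g$ is a homeomorphism.

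For $d\in D$ we have $g_jd=\sigma(d)$ for large $j$, hence $gd=\sigma(d)$. For $C\in\C$ we have $g_jC=\sigma(C)$ for large $j$. Both $C$ and $\sigma(C)$ are closed, so in the limit $gC\subseteq\sigma(C)$ and $g^{-1}\sigma(C)\subseteq C$. Therefore $g\in G$, and $g$ induces $\sigma$.
\end{proof}

By $(*)$, small subgroups have small orbits. The next theorem shows that the closures of these orbits nevertheless meet $D$, in a locally uniform way.

\begin{theorem}
For every neighborhood $V$ of $e$ in $G$ and every $x\in K$ there are a point $d\in D$ and an open neighborhood $O$ of $x$ such that
$$
d\in\overline{Vy}\qquad\text{for every } y\in O .
$$
\end{theorem}

\begin{proof}
We may assume that $V$ is the pointwise stabilizer of a finite subset
$$
\{a_1,\ldots,a_q\}\sqcup\{C_1,\ldots,C_r\}
$$
of $D\sqcup\C$. Choose $n$ so large that each $C_j$ has the form $\pi_n^{-1}(S_j)$ with $S_j$ definable, and that each $a_j$ has $i$-th coordinate $o_i$ for all $i>n$. Let $\theta:|T|\to K_n$ be given by Theorem 1.2.1 for the sets $S_j$ and the singletons $\{\pi_n(a_j)\}$. Each $\theta^{-1}\pi_n(a_j)$ is then a vertex of $T$.

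Denote by $\lambda_w$ the barycentric coordinate on $|T|$ belonging to the vertex $w$. Choose a vertex $u$ with $\lambda_u(\theta^{-1}\pi_n(x))>0$, and put
$$
O=\{y\in K\mid \lambda_u(\theta^{-1}\pi_n(y))>0\},\qquad
d=(\theta(u),o_{n+1},o_{n+2},\ldots).
$$
Then $O$ is an open neighborhood of $x$, and $d\in D$ because $\theta(u)$ is algebraic.

For a rational number $t>0$, define $c_t:|T|\to|T|$ by
$$
\lambda_u\circ c_t=\frac{t\lambda_u}{1+(t-1)\lambda_u},\qquad
\lambda_w\circ c_t=\frac{\lambda_w}{1+(t-1)\lambda_u}\quad(w\ne u).
$$
This is a definable homeomorphism with inverse $c_{1/t}$, and it maps every open simplex onto itself. Hence $\theta c_t\theta^{-1}$ preserves every $S_j$ and fixes every $\pi_n(a_j)$. Moreover, if $\lambda_u(p)>0$, then $c_t(p)\to u$ as $t\to\infty$.

Let $m>n$ and, for $n<i\le m$, let $h_i$ be a definable homeomorphism of $P_i$ fixing $o_i$. By 3.4,
$$
g=\theta c_t\theta^{-1}\times h_{n+1}\times\cdots\times h_m\times\mathrm{id}
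$$
belongs to $G$. It preserves every $C_j$ and fixes every $a_j$, so $g\in V$.

Now let $y\in O$. Taking $t$ large, we bring $\pi_n(gy)$ as close to $\theta(u)$ as we wish. By admissibility, the $h_i$ can be chosen to bring $y_i$ as close to $o_i$ as we wish, for $n<i\le m$. Since $m$ is arbitrary, $Vy$ meets every neighborhood of $d$.
\end{proof}

We shall also need a version for pairs of points.

\begin{proposition}
Let $x,y$ be distinct points of $K$. The closure of the orbit of $(x,y)$ under the diagonal action on $K\times K$ contains a pair of distinct points of $D$.
\end{proposition}

\begin{proof}
Let $Z$ be this orbit closure; it is closed and invariant. Put $\varepsilon=\rho(x,y)/4$. By Theorem 4.2 there are $v_j\in V_\varepsilon$ with $v_jx\to d\in D$. Passing to a subsequence, we may assume that $v_jy\to y'\in K$. Then $(d,y')\in Z$.

The stabilizer $G_d$ is open. Applying Theorem 4.2 to $V_\varepsilon\cap G_d$ and $y'$, we find $w_j\in V_\varepsilon\cap G_d$ with $w_jy'\to d'\in D$. Then $(d,d')\in Z$. By $(*)$ we have $\rho(d,x)\le\varepsilon$ and $\rho(d',y)\le2\varepsilon$, so $d\ne d'$.
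\end{proof}

\section{The extension of equivariant maps}

\begin{lemma}
The only invariant $G_\delta$-subset of $K$ containing $D$ is $K$ itself.
\end{lemma}

\begin{proof}
Let $E$ be such a set, and write $K\setminus E=\bigcup_jF_j$ with $F_j$ closed. Suppose that $x\in K\setminus E$. By invariance, $G$ is the union of the countably many closed sets $\{g\mid gx\in F_j\}$. Since $G$ is Polish, one of them contains a set $gV$, where $V$ is a neighborhood of $e$. Then $g\overline{Vx}\subseteq F_j$. But $\overline{Vx}$ meets $D$ by Theorem 4.2, and $gD=D$. So $F_j$ meets $D$, a contradiction.
\end{proof}

The first half of the next proof is a variant of the classical argument, going back to Lavrentiev, that extends a map to a $G_\delta$-set.

\begin{theorem}
Every $G$-map $\varphi$ from $D$ to a \v{C}ech-complete $G$-space $Y$ extends to a $G$-map $\widehat\varphi:K\to Y$.
\end{theorem}

\begin{proof}
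Let $R$ be the closure of the graph of $\varphi$ in $K\times\beta Y$, and put $R(x)=\{z\mid(x,z)\in R\}$. Since $R$ is compact and $D$ is dense, every $R(x)$ is non-empty. By the continuity of $\varphi$, we have $R(d)=\{\varphi(d)\}$ for $d\in D$. Each $g\in G$ extends from $Y$ to a homeomorphism of $\beta Y$, and $R(gx)=gR(x)$. No continuity in $g$ is claimed on $\beta Y$.

\medskip
\textit{Claim 1: $R\subseteq K\times Y$.}

Write $\beta Y\setminus Y=\bigcup_jL_j$ with $L_j$ compact. The complement of the set
$$
E=\{x\in K\mid R(x)\subseteq Y\}
$$
is the union of the projections to $K$ of the compact sets $R\cap(K\times L_j)$. So $E$ is a $G_\delta$-set. It is invariant and contains $D$, hence $E=K$ by Lemma 5.1.

\medskip
\textit{Claim 2: Every $R(x)$ is a single point.}

By Claim 1, the projection $Z$ of $R$ to the second factor is a compact invariant subset of $Y$. Let $f:Z\to\R$ be continuous and let $\varepsilon>0$. Since $Z$ is compact and the action on it is continuous, there is a neighborhood $V$ of $e$ such that
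$$
|f(vz)-f(z)|\le\varepsilon\qquad\text{for all } v\in V,\ z\in Z .
$$
Take $d$ and $O$ from Theorem 4.2 for $V$ and $x$. If $y\in O\cap D$, there are $v_j\in V$ with $v_jy\to d$. This convergence takes place in $D$, so $v_j\varphi(y)=\varphi(v_jy)\to\varphi(d)$. Consequently
$$
|f(\varphi(y))-f(\varphi(d))|\le\varepsilon\qquad\text{for all } y\in O\cap D .
$$
As $R(x)$ lies in the closure of $\varphi(O\cap D)$, the oscillation of $f$ on $R(x)$ is at most $2\varepsilon$. Since $f$ and $\varepsilon$ are arbitrary, the claim follows.

\medskip
Thus $R$ is the graph of an equivariant map $\widehat\varphi:K\to Z$ extending $\varphi$. This map is continuous, because its graph is closed and $Z$ is compact.
\end{proof}

\section{The uniqueness of the completion and the transitivity of the action}

We can now prove the results announced in the introduction.

\begin{theorem}
Let $\varphi$ be a $G$-map from $D$ to a \v{C}ech-complete $G$-space.

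\textup{(a)} If $\varphi$ is injective, then $\widehat\varphi$ is an embedding. Consequently, $K$ is the only \v{C}ech-complete $G$-extension of $D$.

\textup{(b)} If $G$ is $2$-transitive on $D$, then $\widehat\varphi$ is constant or an embedding.
\end{theorem}

\begin{proof}
(a) The set of pairs $(x,y)$ with $\widehat\varphi(x)=\widehat\varphi(y)$ is closed and invariant. If it contains a pair of distinct points, then by Proposition 4.3 it contains a pair of distinct points of $D$. So $\widehat\varphi$ is injective whenever $\varphi$ is, and it is then an embedding because $K$ is compact.

Let $Y$ be a \v{C}ech-complete $G$-extension of $D$, and let $\varphi$ be the inclusion. The set $\widehat\varphi(K)$ is compact and dense in $Y$. Hence $\widehat\varphi$ is an equivariant homeomorphism of $K$ onto $Y$ which is the identity on $D$.

(b) If $\varphi$ identifies two distinct points of $D$, then by $2$-transitivity it identifies any two, and $\widehat\varphi$ is constant. Otherwise (a) applies.
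\end{proof}

\begin{lemma}
\textup{(a)} Let $P_1$ be a compact connected PL manifold and let $(P_i,o_i)$, $i\ge2$, be squares with a corner. Then $G$ is $k$-transitive on $D$ for every $k$.

\textup{(b)} Let $P_1$ be a closed connected PL manifold of dimension at least two and let the other factors be points. Then $G$ is $k$-transitive on $D$ for every $k$.

\textup{(c)} Let every $P_i$ be a closed connected PL manifold, possibly a point. Then $G$ is transitive on $D$.
\end{lemma}

\begin{proof}
(a) Let $(a_1,\ldots,a_k)$ and $(b_1,\ldots,b_k)$ be tuples of distinct points of $D$. Choose $n\ge3$ such that all these points have $i$-th coordinate $o_i$ for $i\ge n$. We have $K_n=W\times[0,1]$, where $W=K_{n-1}\times[0,1]$ is a compact connected PL manifold of dimension at least three with non-empty boundary. Hence $\partial K_n$, being the double of $W$, is connected and has dimension at least three.

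Since $o_n\in\partial P_n$, the two tuples project to tuples of distinct algebraic points of $\partial K_n$. By Theorem 1.3.1 and the sentence following it, there is a PL homeomorphism $h$ of $K_n$ with $h\pi_n(a_j)=\pi_n(b_j)$ for all $j$. By Lemma 1.2.2 we may take $h$ definable instead. Then $h\times\mathrm{id}\in G$ maps each $a_j$ to $b_j$.

(b) Apply Theorem 1.3.1 and Lemma 1.2.2 directly to $P_1$.

(c) Two points of $D$ differ in finitely many coordinates. Apply the same two results, with $k=1$, to each of the corresponding factors.
\end{proof}

\begin{theorem}
Let $K$ be a compact connected Hilbert cube manifold, or a non-empty finite or countable product of closed connected PL manifolds of positive dimension. There is a non-archimedean Polish group $G$ with a continuous, faithful and transitive action on $\Q$ whose only \v{C}ech-complete $G$-extension is $K$.

If $K$ is a Hilbert cube manifold or a closed PL manifold of dimension at least two, the action can be chosen $k$-transitive for every $k$, and such that every non-constant $G$-map from $\Q$ to a \v{C}ech-complete $G$-space extends to an embedding of $K$.
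\end{theorem}

\begin{proof}
By Theorem 1.3.2, a compact connected Hilbert cube manifold is a product as in Lemma 6.2(a). A closed connected PL manifold of dimension at least two is a product as in Lemma 6.2(b), and the remaining spaces are products as in Lemma 6.2(c). In each case the factors with $i\ge2$ are admissible by 3.1, so the construction of Section 3 applies. Identify $D$ with $\Q$ and use Proposition 4.1, Lemma 6.2 and Theorem 6.1.
\end{proof}

Taking all the $P_i$ to be squares, we obtain the answer to van Mill's question.

\medskip
\noindent\textbf{Corollary.} \textit{There is a zero-dimensional Polish group $G$ acting continuously and transitively on $\Q$ for which the Hilbert cube is the unique $G$-completion and the unique $G$-compactification.}

\medskip
\noindent\textbf{Remark.} Theorem 6.1(a) does not use transitivity. Taking $P_1$ arbitrary and the other factors to be points, we see that every non-degenerate compact connected polyhedron is the unique equivariant completion of $\Q$ for some action of a non-archimedean Polish group.

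\section{An application}

We return to the problem of completions of the same dimension \cite[Problem 995]{Me1}. The next theorem shows that, for one fixed non-archimedean group, the rise in dimension can be any positive integer or infinite.

\begin{theorem}
There is a non-archimedean Polish group $H$ which has, for every $n\in\{1,2,\ldots,\infty\}$, a transitive action on $\Q$ such that

\textup{(a)} $\Q$ has exactly one $H$-completion, and this completion has dimension $n$, and

\textup{(b)} every $H$-map from $\Q$ to a completely metrizable $H$-space of covering dimension less than $n$ is constant.
\end{theorem}

\begin{proof}
Let $M_n$ be the $n$-sphere for finite $n$, and let $M_\infty$ be the Hilbert cube. Let $G_n$ be the group constructed for $M_n$ in Theorem 6.3. It is $2$-transitive on $\Q$; for $n=1$ this follows from the case $k=2$ of Theorem 1.3.1 and from Lemma 1.2.2. The countable product $H$ of the groups $G_n$ is a non-archimedean Polish group. Fix $n$, and let $H$ act on $\Q$ and on $M_n$ through the factor $G_n$.

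(a) $M_n$ is an $H$-completion. Let $Y$ be any other. Regarding $G_n$ as a subgroup of $H$, we see that $Y$ is a $G_n$-completion. So there is a homeomorphism $M_n\to Y$ which is the identity on $\Q$. It is $H$-equivariant because $\Q$ is dense.

(b) An $H$-map from $\Q$ to a completely metrizable $H$-space $Y$ is a $G_n$-map. If it is not constant, it extends to an embedding of $M_n$ in $Y$ by Theorem 6.1(b), and then $\dim Y\ge n$.
\end{proof}

\end{document}
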